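\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
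\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Nullity of homogeneous K\"ahler manifolds and nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the curvature nullity of a homogeneous K\"ahler manifold is parallel, which answers a question of Di Scala, Olmos and Vittone. It follows that an irreducible homogeneous space with non-zero nullity has holonomy $SO(n)$. We also prove that $s$-step nilmanifolds with non-parallel nullity exist if and only if $s\geq 5$.
\end{abstract}
\maketitle

\section{Introduction}
The nullity of a Riemannian manifold consists of the tangent vectors which are annihilated by the curvature tensor. It was introduced by Chern and Kuiper in \cite{ChernKuiper}. Where its dimension is constant it is tangent to a foliation with flat totally geodesic leaves. The obvious way to create nullity is to take a product with a Euclidean space, and one would like to know for which classes of manifolds there is no other way. In general there are many other ways. They occur in the theory of semi-symmetric spaces (cf.\ \cite{Szabo}), among curvature homogeneous manifolds (cf.\ \cite{BKV}) and in the geometry of graph manifolds (cf.\ \cite{FloritZiller}).

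Homogeneous examples were found much later. Di Scala, Olmos and Vittone constructed the first irreducible ones in \cite{DOV1}, on solvable Lie groups. They also proved that there are none with a transitive group which is reductive or two-step nilpotent, and they asked whether there are K\"ahler examples. In \cite{DOV2} they found examples with non-solvable groups and showed that the nullity is spanned by Killing fields which generate an abelian ideal of the isometry algebra. The K\"ahler question is the only non-trivial case of the problem of finding the possible holonomy groups of these spaces, because all other special holonomy groups force the metric to be Einstein.

\subsection{Results}
Our main result is Theorem \ref{thm:kaehler}. It says that the nullity of a simply connected homogeneous K\"ahler manifold is the tangent bundle of its Euclidean de Rham factor. This settles the holonomy problem, see Corollary \ref{cor:holonomy}. The K\"ahler condition cannot be relaxed to Hermitian or to almost K\"ahler, see Remark \ref{rem:sharp}.

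For the proof we regard an abelian ideal of Killing fields as a space of holomorphic vector fields. The K\"ahler form induces an indefinite Hermitian form on its complexification. The fields which vanish to second order at a point form a positive subspace, and this subspace depends holomorphically on the point. The construction is modelled on the period map of a family of abelian varieties (cf.\ \cite{Griffiths}). We show that our map is constant. This is done by a convexity argument for a K\"ahler potential, in the spirit of \cite{Calabi}, followed by an application of the fibration theorem of Dorfmeister and Nakajima \cite{DN}.

Our second result is Theorem \ref{thm:nil}. It extends the obstruction of \cite{DOV1} from two-step to four-step nilpotent groups and shows that this is optimal. The smallest irreducible nilmanifolds with non-parallel nullity have dimension $6$.

\section{Preliminaries}
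In this section $M$ is a simply connected homogeneous Riemannian manifold. We denote the identity component of its isometry group by $G$ and the Lie algebra of its Killing fields by $\fg$. The group $G$ acts on $\fg$ by push-forward. Our sign convention is $R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$.

For $X\in\fg$ the endomorphism $\nabla X:x\mapsto\nabla_xX$ is skew-symmetric and satisfies $\nabla_x(\nabla X)=R(x,X)$. In particular $X$ is determined by $X_p$ and $(\nabla X)_p$ for any $p\in M$. For $X,Y\in\fg$ we have
\begin{equation}\label{eq:bracket}
[X,Y]=\nabla_XY-\nabla_YX\qquad\mbox{and}\qquad\nabla[X,Y]=R(X,Y)-[\nabla X,\nabla Y].
\end{equation}

\begin{definition}
The \emph{nullity} at $p$ is $\nu_p:=\{v\in T_pM:R(v,\cdot)=0\}$. A Killing field $Y$ is a \emph{transvection at} $p$ if $(\nabla Y)_p=0$. We set
\[
\ft_p:=\{Y\in\fg:Y_p\in\nu_p,\ (\nabla Y)_p=0\}.
\]
\end{definition}

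The spaces $\nu_p$ form a $G$-invariant subbundle $\nu\subset TM$, which is autoparallel by \cite{ChernKuiper}. It contains the tangent bundle of the Euclidean de Rham factor, and it is parallel if and only if the two coincide. In that case every element of $\ft_p$ is a parallel vector field.

\begin{lemma}\label{lem:criterion}
Let $\fg'\subset\fg$ be a subspace whose values at $p$ span $T_pM$. A Killing field $Y$ belongs to $\ft_p$ if and only if $Y$ and all $[X,Y]$ with $X\in\fg'$ are transvections at $p$.
\end{lemma}
\begin{proof}
If $(\nabla Y)_p=0$, then \eqref{eq:bracket} gives $(\nabla[X,Y])_p=R(X_p,Y_p)$.
\end{proof}

\begin{lemma}\label{lem:abelian}
Let $\fa\subset\fg$ be an abelian ideal. Then the following hold:
\begin{enumerate}[i)]
\item a non-zero element of $\fa$ has no zeros,
\item if $W\in\fa$ is a transvection at $p$, then $\ip{[X,W]}{Z}_p=-\ip{W}{[X,Z]}_p$ for all $X\in\fg$ and $Z\in\fa$.
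\end{enumerate}
\end{lemma}
\begin{proof}
\emph{i)} Let $Z\in\fa$ with $Z_p=0$. For every $X\in\fg$ we get $0=[[X,Z],Z]_p=(\nabla Z)^2X_p$. Since $(\nabla Z)_p$ is skew-symmetric it vanishes, and thus $Z=0$.

\emph{ii)} As $X$ is a Killing field we have $X\ip{W}{Z}=\ip{[X,W]}{Z}+\ip{W}{[X,Z]}$. At $p$ the left-hand side equals
\[
\ip{W}{\nabla_XZ}=-\ip{X}{\nabla_WZ}=-\ip{X}{\nabla_ZW}=0.\qedhere
\]
\end{proof}

\subsection{The abelian ideal of the nullity}
Theorem \ref{thm:DOV} below is due to Di Scala, Olmos and Vittone. We include a short proof, which allows a Euclidean factor.

The \emph{splitting tensor} assigns to $v\in\nu_p$ the endomorphism $C_vx:=-(\nabla_xV)^\perp$ of $T_pM$. Here $V$ is a section of $\nu$ with $V_p=v$ and $\perp$ denotes the projection onto $\nu^\perp$. Because $\nu$ is autoparallel, $C_v$ vanishes on $\nu$ and this projection is parallel along $\nu$. For sections $V,W$ of $\nu$ and any vector field $X$ the equation $R(W,X)V=0$ gives the well known Riccati equation
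\begin{equation}\label{eq:riccati}
(\nabla_WC)_VX=\big(-\nabla_W\nabla_XV+\nabla_X\nabla_WV+\nabla_{\nabla_WX}V\big)^\perp=(\nabla_{\nabla_XW}V)^\perp=C_VC_WX.
\end{equation}

\begin{lemma}\label{lem:splitting}
For all $v,w\in\nu_p$ we have $C_vC_w=0$. In particular $C$ is parallel along $\nu$.
\end{lemma}
\begin{proof}
We identify the tangent spaces along the geodesic $t\mapsto\exp(tw)$ by parallel transport. This preserves $\nu$, and \eqref{eq:riccati} becomes $C_v'(t)=C_v(t)C_w(t)$. Let $U$ be the solution of $U'=-C_w(t)U$ with $U(0)=I$. Then $C_v(t)U(t)$ is constant for every $v$. For $v=w$ this gives $U'=-C_w$, and hence
\[
C_v(t)(I-tC_w)=C_v,\qquad\forall t\in\RR,\ \forall v\in\nu_p.
\]
Let $\cC(t):T_pM\to\Hom(\nu_p,T_pM)$ send $x$ to the map $v\mapsto C_v(t)x$, and let $L:=\ker\cC(0)$. By homogeneity the singular values of $\cC(t)$ do not depend on $t$. The last equation shows that $L\subset\ker\cC(t)$, so these spaces are equal. Thus there is a constant $c>0$ such that
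\[
c\,\dist(x-tC_wx,L)\leq|\cC(t)(x-tC_wx)|=|\cC(0)x|
\]
for all $t$ and $x$. Letting $t\to\infty$ we find $C_wx\in L$.
\end{proof}

\begin{theorem}[Di Scala--Olmos--Vittone, \cite{DOV2}]\label{thm:DOV}
The evaluation map $\ft_p\to\nu_p$ is an isomorphism, and $\sum_{q\in M}\ft_q$ is an abelian ideal of $\fg$.
\end{theorem}
\begin{proof}
We first show by induction on $k$ that $\nabla^kR$ is parallel along $\nu$. Let $w\in\nu_p$ and use a parallel frame along $\exp(tw)$. By Lemma \ref{lem:splitting} the endomorphism $C_w$ is constant in this frame and $C_w^2=0$. The second Bianchi identity gives
\[
(\nabla_wR)(x,y)=R(C_wx,y)+R(x,C_wy).
\]
Hence $R$ is a polynomial in $t$. Its norm is constant, so $R$ is constant. Now let $A$ be a $G$-invariant tensor which is parallel along $\nu$. From $R(w,\cdot)=0$ we obtain
\[
\nabla^2_{w,x}A=\nabla^2_{x,w}A=\nabla_{C_wx}A.
\]
Thus $\nabla A$ is an affine function of $t$ of constant norm, and so it is constant. This completes the induction.

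By a theorem of Nomizu \cite{Nomizu}, on a simply connected real analytic Riemannian manifold every $w\in T_pM$ with $\nabla_w\nabla^kR=0$ for all $k\geq0$ is the value of a transvection at $p$. This proves the first assertion.

The sum of the $\ft_q$ is $G$-invariant and therefore an ideal. Let $Y\in\ft_p$, $X\in\fg$ and $W:=[X,Y]$. By Lemma \ref{lem:criterion} both $W$ and $[W,Y]$ are transvections at $p$. Moreover $[W,Y]_p=0$ by \eqref{eq:bracket}. Hence $[W,Y]=0$, which means that $\ad(Y)^2=0$. At $p$ we also have $W=-\nabla_YX$ and $[X,W]=-\nabla_WX$, so
\[
\ip{Y}{[X,W]}_p=\ip{\nabla_YX}{W}_p=-|W_p|^2.
\]
If $X\in\ft_q$ for some $q$, then $\ad(X)^2=0$ and the left-hand side vanishes. Thus $W_p=0$, and since $W$ is a transvection at $p$ we get $[X,Y]=0$.
\end{proof}

\section{The nullity of a homogeneous K\"ahler manifold}
We begin with a result on orbits in the Grassmannian of an indefinite Hermitian space. We then apply it to an abelian ideal of holomorphic Killing fields and deduce the main theorem.

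\subsection{Complex orbits of positive subspaces}
Let $V$ be a finite dimensional complex vector space with a Hermitian form $h$, which may be indefinite and degenerate. We call a subspace \emph{positive} if $h$ is positive definite on it. If $E$ is positive, then $V=E\oplus E^\perp$ and the tangent space of the Grassmannian at $E$ is $\Hom(E,E^\perp)$. It carries the Hermitian form
\[
H(\varphi,\varphi):=\sum_jh(\varphi e_j,\varphi e_j),
\]
where $e_1,\dots,e_m$ is an orthonormal basis of $E$.

\begin{lemma}\label{lem:potential}
Let $S$ be an endomorphism of $V$ with $h(Sx,y)=h(x,Sy)$ for all $x,y\in V$. Set $E(t):=e^{tS}E$ and
\[
P(t):=\det\big(h(e^{tS}e_j,e^{tS}e_k)\big)_{j,k}.
\]
Whenever $E(t)$ is positive we have $(\log P)''(t)=4H(E'(t),E'(t))$.
\end{lemma}
\begin{proof}
A change of basis multiplies $P$ by a constant, so it suffices to treat $t=0$. Let $S_1:=(h(Se_j,e_k))$ and $S_2:=(h(Se_j,Se_k))$. The Gram matrix is $I+2tS_1+2t^2S_2+O(t^3)$. Hence $(\log P)''(0)=4\tr(S_2-S_1^2)$. This trace equals $\sum_jh(\varphi e_j,\varphi e_j)$, where $\varphi e_j$ is the $E^\perp$-component of $Se_j$, and $\varphi=E'(0)$.
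\end{proof}

\begin{proposition}\label{prop:orbit}
Let a connected Lie group $G$ with Lie algebra $\fg$ act linearly on $V$ and preserve $h$. Let $N\subset V$ be a complex subspace and let $\cO=G\cdot N$ be its orbit in the Grassmannian. Suppose that
\begin{enumerate}[i)]
\item the span of $N$ and $\fg\cdot N$ is positive,
\item the tangent space $T_N\cO$ is a complex subspace of $\Hom(N,N^\perp)$.
\end{enumerate}
Then $G=KG_0$, where $K$ is a compact connected subgroup and $G_0$ is the kernel of the action on $\cO$.
\end{proposition}
\begin{proof}
By \emph{ii)} the orbit $\cO$ is an immersed complex submanifold. By \emph{i)} the form $H$ restricts to a Riemannian metric on $\cO$. This metric is $G$-invariant and therefore complete.

Let $X\in\fg$ act on $V$ by $\rho(X)$ and put $S:=i\rho(X)$. The vector field which $S$ induces on the Grassmannian is $i$ times the one induced by $X$. Thus it is tangent to $\cO$, and there the two fields have the same length. Fix $E\in\cO$. The maximal integral curve in $\cO$ through $E$ is $E(t)=e^{tS}E$, for $t$ in some open interval $I$. By Lemma \ref{lem:potential} the function $\log P$ is convex on $I$.

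Suppose that $\rho(X)$ is nilpotent. Then $P$ is a polynomial. Assume that $I$ has a finite endpoint $b$. A convex function is bounded below on bounded intervals, so $P(b)>0$. Hence $(\log P)''$ is bounded near $b$, and so is the speed of $E(t)$. By completeness $E(t)$ stays in a compact subset of $\cO$ as $t\to b$, which contradicts the maximality of $I$. Thus $I=\RR$. A convex function on $\RR$ of at most logarithmic growth is constant. We conclude that $E'(0)=0$. Since $E$ was arbitrary, $X$ acts trivially on $\cO$.

Let $\fg=(\fk\oplus\fs)\ltimes\fr$ be a Levi decomposition, where $\fr$ is the radical, $\fk$ is compact semisimple and $\fs$ is semisimple without compact ideals. The ideal $[\fg,\fr]$ acts nilpotently in every finite dimensional representation, and $\fs$ is spanned by elements with this property. So both act trivially on $\cO$. Consequently, every $X\in\fr$ induces a $G$-invariant vector field on $\cO$. Let $c$ be its length. Lemma \ref{lem:potential} gives $P(t)=\exp(at+2c^2t^2)$ for small $t$ and some $a\in\RR$. On the other hand $P$ extends to an entire function of exponential type. This forces $c=0$, so $\fr$ also acts trivially. We can take for $K$ the connected subgroup with Lie algebra $\fk$.
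\end{proof}

\subsection{Transvections in an abelian ideal}
Let $(M,J)$ be a simply connected homogeneous K\"ahler manifold, with $G$ and $\fg$ as in Section 2. Up to and including Proposition \ref{prop:parallel} we assume that $G$ preserves $J$, and we fix an abelian ideal $\fa\subset\fg$.

\begin{notation}
For $Z=Y_1+iY_2\in\fa_\CC:=\fa\otimes\CC$ we denote the holomorphic vector field $Y_1+JY_2$ by $\hat Z$. The map $Z\mapsto\hat Z$ is complex linear and $G$-equivariant. For $q\in M$ we set
\[
F_q:=\{Z\in\fa_\CC:\hat Z_q=0\}\qquad\mbox{and}\qquad N_q:=\{Z\in F_q:(\nabla\hat Z)_q=0\}.
\]
Let $\omega=\ip{J\cdot}{\cdot}$ be the K\"ahler form. Two fields $Y,Y'\in\fa$ commute and preserve $\omega$, so the function $\omega(Y,Y')$ is constant. We extend this form on $\fa$ complex bilinearly and obtain a $G$-invariant Hermitian form on $\fa_\CC$ by
\[
h(Z,Z'):=\tfrac{i}{2}\,\omega(Z,\overline{Z'}).
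\]
\end{notation}

\begin{lemma}\label{lem:N}
The following hold:
\begin{enumerate}[i)]
\item $Y_1+iY_2\in N_q$ if and only if $Y_1$ and $Y_2$ are transvections at $q$ and $(Y_2)_q=J(Y_1)_q$,
\item $N_q=\{Z\in F_q:[\fg,Z]\subset F_q\}$,
\item $F_q$ is positive,
\item $q\mapsto N_q$ is a $G$-equivariant holomorphic map from $M$ to a Grassmannian of $\fa_\CC$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z=Y_1+iY_2$. Note that $Z\in F_q$ if and only if $(Y_2)_q=J(Y_1)_q$.

\emph{i)} We have $\nabla\hat Z=\nabla Y_1+J\nabla Y_2$. The first summand is skew-symmetric. The second is symmetric, because $\nabla Y_2$ is skew-symmetric and commutes with $J$. So the sum vanishes if and only if both summands do.

\emph{ii)} If $Z\in F_q$ and $X\in\fg$, then the value of $\widehat{[X,Z]}=[X,\hat Z]$ at $q$ is $\nabla_{X_q}\hat Z$. The vectors $X_q$ span $T_qM$.

\emph{iii)} For $Z\in F_q$ we have $h(Z,Z)=\omega(Y_1,Y_2)=|(Y_1)_q|^2=|(Y_2)_q|^2$. By Lemma \ref{lem:abelian}.\emph{i)} this is positive if $Z\neq0$.

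\emph{iv)} Equivariance is clear, and it implies that $\dim N_q$ is constant. In holomorphic coordinates $N_q$ is the kernel of the linear map which sends $Z$ to the components of $\hat Z$ and their first derivatives at $q$. This map depends holomorphically on $q$.
\end{proof}

Let $\fb\subset\fa$ be the subspace of fields of bounded length. It is $G$-invariant and thus an ideal of $\fg$.

\begin{lemma}\label{lem:bounded}
There is a compact connected subgroup $K\subset G$ which is transitive on $\cO:=\{N_q:q\in M\}$. Moreover, $N_q\subset\fb_\CC$ for all $q\in M$.
\end{lemma}
\begin{proof}
Parts \emph{ii)} and \emph{iii)} of Lemma \ref{lem:N} give the first hypothesis of Proposition \ref{prop:orbit}, and part \emph{iv)} gives the second. Hence $G=KG_0$, where $G_0$ acts trivially on $\cO$. This proves the first assertion.

Let $Z\in N_q$. The group $G_0$ preserves $h$ and the positive subspace $N_q$, so $G_0\cdot Z$ is bounded in $\fa_\CC$. Therefore $G\cdot Z=KG_0\cdot Z$ is bounded as well. If $Y$ is the real or imaginary part of $Z$, then $|Y_{gq}|=|(g^{-1}_*Y)_q|$ is a bounded function of $g\in G$. Thus $Y\in\fb$.
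\end{proof}

To dispose of the compact group $K$ we use the solution of the fundamental conjecture of Gindikin and Vinberg.

\begin{theorem}[Dorfmeister--Nakajima, \cite{DN}]\label{thm:DN}
A K\"ahler manifold with a transitive group of holomorphic isometries is a holomorphic fiber bundle over a homogeneous bounded domain. With the induced metric each fiber is the product of a flat homogeneous K\"ahler manifold and a compact simply connected homogeneous K\"ahler manifold.
\end{theorem}

Let $\pi:M\to D$ be this fibration. The domain $D$ is contractible by \cite{VGP}. Hence the fibers are connected and simply connected, and they have the form $\CC^k\times Q$. Here $Q$ is a generalized flag manifold or a point, so $\chi(Q)>0$, see \cite[Ch.~8]{Besse}. The bounded holomorphic functions on $M$ are constant on the fibers and separate them. Thus $G$ permutes the fibers and acts on $D$ by biholomorphisms.

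\begin{lemma}\label{lem:fibers}
The subspace $N_q$ depends only on $\pi(q)$.
\end{lemma}
\begin{proof}
Let $Y\in\fb$. The commuting holomorphic fields $Y$ and $JY$ have bounded length and are therefore complete. They generate a holomorphic action of $\CC$. By Liouville's theorem $\pi$ is constant on its orbits. So $Y$ is tangent to the fibers.

Fix a fiber $\CC^k\times Q$. As $Q$ has no Euclidean factor, every isometry of the fiber is a product of isometries of the two factors. In particular the restriction of $Y$ is a sum $Y'+Y''$ of Killing fields of $\CC^k$ and $Q$. The field $Y'$ is bounded and hence parallel. As $Y$ runs through $\fb$, the fields $Y''$ form an abelian algebra of Killing fields of $Q$. Its common zeros are the fixed points of a torus, and these exist because $\chi(Q)\neq0$. The stabilizer of the fiber in $G$ preserves $\fb$ and induces a transitive group on $Q$. So every point of $Q$ is a common zero and $Y''=0$.

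It follows that for $Z\in\fb_\CC$ the field $\hat Z$ restricts to a parallel field on each fiber. Hence $F_q':=F_q\cap\fb_\CC$ depends only on $\pi(q)$. By Lemma \ref{lem:N}.\emph{ii)} and Lemma \ref{lem:bounded} we have $N_q=\{Z\in F_q':[\fg,Z]\subset F_q'\}$.
\end{proof}

\begin{proposition}\label{prop:parallel}
Let $Y_1,Y_2\in\fa$ be transvections at $p$ with $(Y_2)_p=J(Y_1)_p$. Then $Y_1$ and $Y_2$ are parallel.
\end{proposition}
\begin{proof}
The identity component of the automorphism group of $D$ is transitive and has compact isotropy groups. Since $D$ is contractible, these are its maximal compact subgroups. Hence the group $K$ from Lemma \ref{lem:bounded} fixes a point $\pi(q)\in D$. By Lemma \ref{lem:fibers} it fixes $N_q$. But $K$ is transitive on $\cO$, so $\cO$ is a single point. Thus $Y_1+iY_2\in N_p$ lies in $N_q$ for every $q\in M$. Now Lemma \ref{lem:N}.\emph{i)} shows that $\nabla Y_1$ and $\nabla Y_2$ vanish everywhere.
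\end{proof}

We can now prove the main result. In it the isometries are not assumed to be holomorphic.

\begin{theorem}\label{thm:kaehler}
Let $M$ be a K\"ahler manifold whose isometry group is transitive. Then the nullity of $M$ is parallel. If $M$ is simply connected, then $M=\CC^k\times M'$, where $M'$ has zero nullity.
\end{theorem}
\begin{proof}
We may pass to the universal cover. The de Rham factors are homogeneous and K\"ahler, and the nullity of a product is the sum of the nullities of the factors. So it suffices to show that $\nu=0$ if $M$ is simply connected, irreducible and not flat.

Let $X\in\fg$. The Lie derivative $L_XJ$ is parallel, skew-symmetric and anticommutes with $J$. If it were non-zero, then by irreducibility it would be a multiple of a complex structure. Then $M$ would be hyperk\"ahler and thus Ricci-flat. This is impossible, because homogeneous Ricci-flat manifolds are flat by \cite{AK}. Hence $G$ preserves $J$.

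Let $\fa$ be the abelian ideal from Theorem \ref{thm:DOV} and let $v\in\nu_p$. The curvature endomorphisms commute with $J$, so $Jv\in\nu_p$. By Theorem \ref{thm:DOV} there are $Y_1,Y_2\in\ft_p\subset\fa$ with values $v$ and $Jv$ at $p$. Proposition \ref{prop:parallel} shows that $Y_1$ is parallel. Since $M$ has no Euclidean factor we get $v=0$.
\end{proof}

\begin{corollary}\label{cor:holonomy}
Let $M$ be a simply connected irreducible homogeneous Riemannian manifold of dimension $n\geq2$ with $\nu\neq0$. Then the holonomy group of $M$ is $SO(n)$.
\end{corollary}
\begin{proof}
Suppose it is not. By the Berger--Simons theorem $M$ is K\"ahler, or symmetric, or has holonomy $Sp(m)Sp(1)$ with $m\geq2$, $G_2$ or $Spin(7)$, see \cite[Ch.~10]{Besse}. The first case is excluded by Theorem \ref{thm:kaehler}. In the other cases $M$ is Einstein. The Ricci tensor vanishes on $\nu$, so $M$ is Ricci-flat. By \cite{AK} it is flat, which contradicts irreducibility.
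\end{proof}

\section{The nullity of a nilmanifold}
By an \emph{$s$-step nilmanifold} we mean a simply connected nilpotent Lie group of nilpotency class exactly $s$ with a left-invariant Riemannian metric. The obstruction for small $s$ comes from the following lemma, which holds on every simply connected homogeneous space.

\begin{lemma}\label{lem:fourth power}
Let $Y\in\ft_p$ and $X\in\fg$. If $\ad(X)^4Y=0$, then $[X,Y]=0$.
\end{lemma}
\begin{proof}
The fields $Y_j:=\ad(X)^jY$ lie in the abelian ideal from Theorem \ref{thm:DOV}. By Lemma \ref{lem:criterion} both $Y_0$ and $Y_1$ are transvections at $p$. Lemma \ref{lem:abelian}.\emph{ii)} gives, at the point $p$,
\[
|Y_2|^2=-\ip{Y_1}{Y_3}=\ip{Y_0}{Y_4}=0\qquad\mbox{and}\qquad|Y_1|^2=-\ip{Y_0}{Y_2}=0.
\]
Hence $Y_1=0$ by Lemma \ref{lem:abelian}.\emph{i)}.
\end{proof}

Like the examples in \cite{DOV1}, our examples are almost abelian groups. Let $A$ be an endomorphism of a Euclidean vector space $V$ and let $A^T$ be its adjoint. We denote by $M_A$ the group $\RR\ltimes_AV$ with the left-invariant metric
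\[
dt^2+|e^{-tA}dx|^2.
\]

\begin{lemma}\label{lem:example}
Let $v\in V$ be such that $v$ and $Av$ lie in $\ker(A+A^T)$ and $|e^{-tA}v|$ is not constant. Then the nullity of $M_A$ is not parallel.
\end{lemma}
\begin{proof}
The constant fields $\partial_u$, for $u\in V$, and the field $X:=\partial_t+\partial_{Ax}$ are Killing fields. They span the tangent space at the identity $e$, and $[X,\partial_u]=-\partial_{Au}$. The one-form dual to $\partial_u$ is $\ip{e^{-tA}u}{e^{-tA}dx}$. Its differential at $e$ is $-dt\wedge\ip{(A+A^T)u}{dx}$. So $\partial_u$ is a transvection at $e$ if and only if $(A+A^T)u=0$. Lemma \ref{lem:criterion} now gives $\partial_v\in\ft_e$. If the nullity were parallel, then $\partial_v$ would be parallel. But its length is $|e^{-tA}v|$.
\end{proof}

\begin{theorem}\label{thm:nil}
The nullity of an $s$-step nilmanifold with $s\leq4$ is parallel. For every $s\geq5$ there is an irreducible $s$-step nilmanifold of dimension $s+1$ whose nullity is not parallel.
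\end{theorem}
\begin{proof}
Let $M$ be an $s$-step nilmanifold and let $\fn\subset\fg$ be the algebra of right-invariant vector fields. By \cite{Wilson} it is the nilradical of $\fg$. In particular it contains every abelian ideal, and so $\ft_p\subset\fn$ by Theorem \ref{thm:DOV}. Suppose that $s\leq4$. Then $\ad(X)^4Y=0$ for all $X\in\fn$ and $Y\in\ft_p$. By Lemma \ref{lem:fourth power} the field $Y$ commutes with $\fn$. Thus it is invariant under a transitive group of isometries, and $(\nabla Y)_p=0$ implies $\nabla Y=0$. We conclude that $\nu$ is spanned by parallel fields.

Now let $s\geq5$. Let $V$ have the basis $v_0,\dots,v_{s-1}$ and put $v_j:=0$ for $j\geq s$. We define $Av_j:=v_{j+1}$ and
\[
\Big|\sum_jx_jv_j\Big|^2:=(x_0-x_2)^2+(x_0+x_4)^2+(x_1-x_3)^2+\sum_{j\geq3}x_j^2.
\]
This quadratic form is positive definite. The first three rows of its Gram matrix are
\[
\begin{pmatrix}
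2&0&-1&0&1&0&\cdots\\
0&1&0&-1&0&0&\cdots\\
-1&0&1&0&0&0&\cdots
\end{pmatrix},
\]
where all entries after the fifth column are zero. We read off that $\ip{v_{i+1}}{v_j}+\ip{v_i}{v_{j+1}}=0$ for $i=0,1$ and all $j$. In other words $v_0$ and $Av_0$ lie in $\ker(A+A^T)$. The curve $e^{-tA}v_0$ is a non-constant polynomial, so its length is unbounded. By Lemma \ref{lem:example} the nullity of $M_A$ is not parallel.

The group $M_A$ is $s$-step nilpotent of dimension $s+1$, and its center is one-dimensional. It is not flat, because its nullity is not parallel. If it were reducible, it would thus have at least two de Rham factors. Then $\fg$ would be the direct sum of their isometry algebras, and $\fn$ the direct sum of their nilradicals. Each of these is non-zero since $\fn$ is transitive. This contradicts the fact that the center of $\fn$ is one-dimensional.
\end{proof}

An $s$-step nilpotent Lie algebra with $s\geq2$ has dimension at least $s+1$. So $6$ is the smallest dimension of a nilmanifold with non-parallel nullity. The groups in Theorem \ref{thm:nil} have rational structure constants and therefore admit compact quotients.

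\begin{remark}\label{rem:sharp}
These examples also show that Theorem \ref{thm:kaehler} needs both halves of the K\"ahler condition. Let $(V,A)$ be as in the last proof, with $s=5$. On the orthogonal sum $\RR e_1\oplus V\oplus V$ consider
\[
A_1:=\diag(1,A,A)\qquad\mbox{and}\qquad A_2:=\diag(1,A,-A^T).
\]
By Lemma \ref{lem:example} neither $M_{A_1}$ nor $M_{A_2}$ has parallel nullity. Let $e_0=\partial_t$ and define a left-invariant orthogonal almost complex structure by $Je_0=e_1$ and $J(x,y)=(-y,x)$ for $(x,y)\in V\oplus V$. On $V\oplus V$ the map $A_1$ commutes with $J$, so the Nijenhuis tensor of $M_{A_1}$ vanishes. The map $A_2$ is infinitesimally symplectic on $V\oplus V$, so the fundamental form of $M_{A_2}$ is closed. Hence $M_{A_1}$ is homogeneous Hermitian and $M_{A_2}$ is homogeneous almost K\"ahler.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AK}
D.~V. Alekseevskii and B.~N. Kimel'fel'd, \emph{Structure of homogeneous Riemann spaces with zero Ricci curvature}, Funct. Anal. Appl. \textbf{9} (1975), 97--102.

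\bibitem{Besse}
A.~L. Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.

\bibitem{BKV}
E.~Boeckx, O.~Kowalski and L.~Vanhecke, \emph{Riemannian manifolds of conullity two}, World Scientific, Singapore, 1996.

\bibitem{Calabi}
E.~Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of Math. \textbf{58} (1953), 1--23.

\bibitem{ChernKuiper}
S.-S. Chern and N.~H. Kuiper, \emph{Some theorems on the isometric imbedding of compact Riemann manifolds in Euclidean space}, Ann. of Math. \textbf{56} (1952), 422--430.

\bibitem{DOV1}
A.~J. Di Scala, C.~Olmos and F.~Vittone, \emph{Homogeneous Riemannian manifolds with non-trivial nullity}, arXiv preprint, 2018; Transform. Groups \textbf{27} (2022).

\bibitem{DOV2}
A.~J. Di Scala, C.~Olmos and F.~Vittone, \emph{The structure of homogeneous Riemannian manifolds with nullity}, arXiv preprint, 2022.

\bibitem{DN}
J.~Dorfmeister and K.~Nakajima, \emph{The fundamental conjecture for homogeneous K\"ahler manifolds}, Acta Math. \textbf{161} (1988), 23--70.

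\bibitem{FloritZiller}
L.~Florit and W.~Ziller, \emph{Manifolds with conullity at most two as graph manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020).

\bibitem{Griffiths}
P.~A. Griffiths, \emph{Periods of integrals on algebraic manifolds, III}, Publ. Math. IH\'ES \textbf{38} (1970), 125--180.

\bibitem{Nomizu}
K.~Nomizu, \emph{On local and global existence of Killing vector fields}, Ann. of Math. \textbf{72} (1960), 105--120.

\bibitem{Szabo}
Z.~I. Szab\'o, \emph{Structure theorems on Riemannian spaces satisfying $R(X,Y)\cdot R=0$. I. The local version}, J. Differential Geom. \textbf{17} (1982), 531--582.

\bibitem{VGP}
E.~B. Vinberg, S.~G. Gindikin and I.~I. Pyatetskii-Shapiro, \emph{Classification and canonical realization of complex homogeneous bounded domains}, Trudy Moskov. Mat. Obshch. \textbf{12} (1963), 359--388.

\bibitem{Wilson}
E.~N. Wilson, \emph{Isometry groups on homogeneous nilmanifolds}, Geom. Dedicata \textbf{12} (1982), 337--346.

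\end{thebibliography}

\end{document}
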